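\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\Det}{\mathop{\mathrm{Det}}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\wL}{w_{\rm L}}
\newcommand{\wT}{w_{\rm T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[4]

\begin{document}

\title{Soft synchronous gauge in gravity\\ without ghosts at finite softening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poles at $p_0=0$ of the synchronous-gauge graviton propagator can be moved to $p_0=\pm i\eps$ by softening the gauge condition. In the known constructions, due to Khatsymovsky, the softening brings back the Faddeev--Popov ghosts. Their effective action is estimated as $O(\eps^2)$ for a bounded metric and is discarded in a limit in which $\eps\to0$ is correlated with the length of the time interval.

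We give a soft synchronous gauge in which the ghosts decouple exactly. The lapse and shift are explicit, cutoff-independent functionals of the spatial metric. With the ghosts decomposed along and normal to the time slices, the regularized determinant is a metric-independent constant. This holds for every $\eps$, every time interval and every dimension, on a lattice and in the continuum. A variant of the gauge has exactly the propagator of the linear soft gauge, and its determinant is a pure boundary term. We also show that the estimate $O(\eps^2)$ is not sufficient inside Feynman diagrams. In the linear soft gauge, the ghost insertion in one-graviton exchange has a nonzero limit for smooth conserved sources and diverges as $1/\eps$ for static ones.
\end{abstract}

MSC classes: 83C45; 83C47

keywords: general relativity; Feynman diagrams; synchronous gauge; functional integral; Faddeev--Popov determinant

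\section{Introduction}

Perturbative general relativity is not renormalizable \cite{hooft}, but as an effective theory it gives definite long-distance predictions, such as the loop corrections to the Newtonian potential \cite{don}. The synchronous gauge $g_{0\lambda}=\eta_{0\lambda}$ is attractive for such calculations because only the spatial metric $h_{jk}=g_{jk}$ is integrated over and no ghost loops appear. However, it leaves a residual gauge freedom, which shows up as poles of order up to four at $p_0=0$ in the propagator.

The temporal gauge of Yang--Mills theory has the same defect. Landshoff \cite{Land} proposed replacing $p_0^{-2}$ by $(p_0^2+\eps^2)^{-1}$, and Steiner \cite{Ste} obtained this rule from a softened gauge condition. Khatsymovsky \cite{K1} carried the idea over to gravity. With $\Delta=\partial_j\partial_j$, his conditions are
\begin{equation}\label{lin}
g_{0j}=\frac{\eps}{\Delta}\,\partial_k h_{jk},\qquad
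g_{00}=-1+\frac{\eps^2}{\Delta^2}\,\partial_j\partial_k h_{jk}.
\end{equation}
We call this the linear soft gauge. Its ghost determinant depends on the metric. For $\eps>0$ and a spatial lattice of step $b_{\rm s}$, the result of \cite{K1} is
\begin{equation}\label{Kdet}
\ln\Det{\cal O}=-\frac12\int\left(c_0\,\Gamma^0_{00}-\eps^2c_2\,\Gamma^0_{jj}\right)\d^4x ,
\end{equation}
where $c_0=b_{\rm s}^{-3}$ and $c_2$ is the lattice value of $\frac13\int \d^3\bp\,(2\pi)^{-3}\bp^{-2}$. If the metric and its inverse are kept bounded, the bulk part of (\ref{Kdet}) is $O(\eps^2T)$, where $T$ is the length of the time interval. It is then dropped in the limit $\eps T\to\infty$, $\eps^2T\to0$.

The same author later constructed a principal value version of the gauge \cite{K2}, extended it to finite-difference actions \cite{K3}, and applied it to the Newtonian potential \cite{K4}. In these works too, the ghost contribution is shown to disappear only as $\eps\to0$. Such a limit is delicate. As noted in \cite{K2,K4}, the poles $p_0=\pm i\eps$ of the linear soft gauge pinch the integration contour and produce negative powers of $\eps$. In Yang--Mills theory it is known that ghost loops and other apparently vanishing terms can survive the passage to an axial or temporal gauge \cite{CT,AHLW}.

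Here we remove the need for the limit. In four dimensions, the simplest form of our gauge fixes the lapse $N$ and the shift $N^j$ as
\begin{equation}\label{intro}
\ln N=-\frac{3\eps^2}{4\Delta}\left(\frac{\partial_j\partial_k}{\Delta}-\frac{\delta_{jk}}{3}\right)h_{jk},\qquad
N^j=\frac{\eps}{\Delta}\left[\partial_kh_{jk}-2\,\partial_j\left(h_{ll}-\ln h\right)\right],
\end{equation}
with $h=\det\|h_{jk}\|$. We prove that its regularized ghost determinant does not depend on the metric at all. No smallness of $\eps$, bound on the metric, or relation between $\eps$ and $T$ is required. The gauge belongs to a one-parameter family, another member of which has the same propagator as (\ref{lin}) and a determinant that is a boundary term.

Several ingredients are known. Chan and Halpern \cite{CH} introduced ghost-free ``flow gauges'' in Yang--Mills theory, in which the ghost operator is of first order in time. The reduction of such a determinant to one equal-time trace is standard in stochastic dynamics \cite{ZJ}, and a one-trace reduction also underlies (\ref{Kdet}). The decomposition of diffeomorphisms that we use is that of canonical gravity \cite{BK,PSS}. Conditions expressing the lapse and shift through $h_{jk}$, with the ghosts retained, appear in \cite{Bau}. For a linear Yang--Mills flow gauge, the field-dependent part of the remaining trace vanishes by antisymmetry of the structure constants. Gravity has no such identity, and our contribution is a pair of gauge conditions for which the trace is nevertheless trivial.

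In Section \ref{prop} we define the family and find its propagator. In Section \ref{ghost} we compute the determinant; the main result is (\ref{main}). In Section \ref{example} we show that (\ref{Kdet}), in contrast, does not disappear from the diagrams as $\eps\to0$.

\section{Graviton propagator}\label{prop}

We work in $d\ge2$ spatial dimensions, with signature $(-,+,\dots,+)$ and $8\pi G=1$. In the ADM variables \cite{ADM}, the action is
\begin{equation}\label{S}
S=\frac12\int N\sqrt h\left(K_{jk}K^{jk}-K^2+R\right)\d^{d+1}x,\qquad
K_{jk}=\frac{\partial_0h_{jk}-{\cal L}_{\boldsymbol N}h_{jk}}{2N}.
\end{equation}
Here $R$ is the spatial curvature, $K=h^{jk}K_{jk}$, and $h^{jk}$ is the inverse of $h_{jk}$. Two repeated lower indices are summed with $\delta_{jk}$.

We allow $\eps$ to be an operator, namely multiplication by a function $\eps(\bp)$ invariant under reflections and permutations of the axes. On the zero modes of $\Delta$ we set $\eps=0$ and $\Delta^{-1}=0$; elsewhere $\eps>0$. A constant $\eps$ is a special case. Define
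\begin{equation}
q_{jk}=\frac{\partial_j\partial_k}{\Delta},\qquad P_{jk}=\delta_{jk}-q_{jk},\qquad Q_{jk}=q_{jk}-\frac{\delta_{jk}}{d}.
\end{equation}
The gauge conditions are $F^\perp\equiv\ln N-U=0$ and $F^j\equiv N^j-V^j=0$, where
\begin{align}
U&=-\frac{\eps^2}{2\Delta}\left(\alpha\,Q_{jk}h_{jk}+2\beta\sqrt h\right),&
\alpha&=\frac{d\,(1-\beta)}{d-1},\label{U}\\
V^j&=\frac{\eps}{\Delta}\left(\partial_kh_{jk}+\partial_j\psi\right),&
\psi&=-\frac{d+1}{2}\left(h_{ll}-d-\ln h\right),\label{V}
\end{align}
and $\beta$ is a real parameter. At $\eps=0$ this is the synchronous gauge. At $d=3$, $\beta=0$ it is (\ref{intro}). Since $N=e^U>0$, every positive definite $h_{jk}$ gives a Lorentzian metric.

Write $g_{\lambda\mu}=\eta_{\lambda\mu}+w_{\lambda\mu}$ and decompose
\begin{equation}
w_{jk}=t_{jk}+\partial_jv_k+\partial_kv_j+q_{jk}\wL+\frac{P_{jk}}{d-1}\,\wT ,
\end{equation}
with $t_{jk}$ transverse and traceless and $v_j$ transverse. The function $\psi$ is of second order in $w_{jk}$. Hence the linearized conditions are
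\begin{equation}\label{lincond}
w_{0j}=\eps\left(\frac{\partial_j}{\Delta}\wL+v_j\right),\qquad
w_{00}=\frac{\eps^2}{\Delta}\left(\wL+\gamma\,\wT\right),\qquad
\gamma=\frac{\beta d-1}{d-1}.
\end{equation}
For $\beta=1/d$ we have $\gamma=0$, and (\ref{lincond}) coincides with (\ref{lin}).

Flat space solves the constraints, so the second-order parts of $U$ and $V^j$ do not enter the bilinear action. We need the first-order extrinsic curvature,
\begin{equation}
2K_{jk}=\partial_0t_{jk}+(\partial_0-\eps)(\partial_jv_k+\partial_kv_j)+q_{jk}(\partial_0-2\eps)\wL+\frac{P_{jk}}{d-1}\,\partial_0\wT ,
\end{equation}
and the second-order curvature term, which up to a divergence is
\begin{equation}
N\sqrt h\,R=-\frac14(\partial_lt_{jk})^2+\frac{d-2}{4(d-1)}(\partial_l\wT)^2+\frac12w_{00}\Delta\wT .
\end{equation}
With $\partial^2=\Delta-\partial_0^2$, substitution into (\ref{S}) gives
\begin{align}\label{S2}
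S_2=\frac18\int\Big[\,&t_{jk}\partial^2t_{jk}+2v_j\Delta(\partial_0^2-\eps^2)v_j+2\wT(\partial_0-\eps)^2\wL\nonumber\\
&-\wT\Big(\frac{d-2}{d-1}\,\partial^2-2\gamma\eps^2\Big)\wT\Big]\d^{d+1}x .
\end{align}
The tensor and vector blocks are diagonal. The scalar block has no $\wL\wL$ entry and is inverted at once. For $\partial_\lambda\to ip_\lambda$ and $p^2=\bp^2-p_0^2$, the propagator $G_{jklm}=-i\langle w_{jk}w_{lm}\rangle$ is
\begin{align}\label{G}
G_{jklm}={}&-\frac{2}{p^2-i0}\left(P_{jl}P_{km}+P_{jm}P_{kl}-\frac{2}{d-1}P_{jk}P_{lm}\right)\nonumber\\
&+\frac{2}{p_0^2+\eps^2}\left(q_{jl}P_{km}+q_{jm}P_{kl}+q_{kl}P_{jm}+q_{km}P_{jl}\right)\nonumber\\
&-\frac{4}{d-1}\left[\frac{q_{jk}P_{lm}}{(p_0+i\eps)^2}+\frac{P_{jk}q_{lm}}{(p_0-i\eps)^2}\right]\nonumber\\
&-\frac{4}{(p_0^2+\eps^2)^2}\left(\frac{d-2}{d-1}\,p^2+2\gamma\eps^2\right)q_{jk}q_{lm}.
\end{align}
The components with a temporal index follow from (\ref{lincond}).

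Only the transverse traceless part has the graviton pole. For every $\beta$, the remaining poles lie at $p_0=\pm i\eps$. At $d=3$, $\beta=1/3$ and constant $\eps$, (\ref{G}) is the propagator of \cite{K1} with the gauge condition imposed strictly.

Two nonconstant choices of $\eps$ are of interest. For $\eps=\kappa\bp^2$, with $\kappa>0$ constant, the conditions (\ref{U}), (\ref{V}) are local. For $\eps=\kappa|\bp|$, the propagator is homogeneous of degree $-2$, as in a covariant gauge, and its last three lines are bounded by a constant times $(p_0^2+\bp^2)^{-1}$.

\section{Ghost contribution}\label{ghost}

Under a diffeomorphism, $\delta g_{\lambda\mu}={\cal L}_\zeta g_{\lambda\mu}$. We use the normal and tangential components of $\zeta$,
\begin{equation}\label{xi}
\xi^\perp=N\zeta^0,\qquad \xi^j=\zeta^j+N^j\zeta^0 .
\end{equation}
Taking the Lie derivatives of $g^{00}=-N^{-2}$, $g^{0j}=N^jN^{-2}$ and $g_{jk}$ gives the standard formulas \cite{PSS}
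\begin{align}
\delta N&=\partial_0\xi^\perp+\xi^j\partial_jN-N^j\partial_j\xi^\perp,\label{dN}\\
\delta N^j&=\partial_0\xi^j+\xi^k\partial_kN^j-N^k\partial_k\xi^j+h^{jk}\left(\xi^\perp\partial_kN-N\partial_k\xi^\perp\right),\label{dNj}\\
\delta h_{jk}&=2K_{jk}\xi^\perp+\xi^l\partial_lh_{jk}+h_{lk}\partial_j\xi^l+h_{jl}\partial_k\xi^l .\label{dh}
\end{align}
No time derivative of $\xi$ occurs in (\ref{dh}). Therefore
\begin{equation}\label{M}
\left(N\delta F^\perp,\ \delta F^j\right)=M\xi,\qquad M=\partial_0+B,\qquad B=B_{\rm h}+B_{\rm s},
\end{equation}
where $B$ acts within a time slice. The hard part $B_{\rm h}$ consists of the terms of (\ref{dN}), (\ref{dNj}) without $\partial_0\xi$. The soft part is
\begin{align}
(B_{\rm s}\xi)^\perp&=\frac N2\,\frac{\eps^2}{\Delta}\left(\alpha\,Q_{jk}\,\delta h_{jk}+\beta\sqrt h\,h^{jk}\delta h_{jk}\right),\label{Bperp}\\
(B_{\rm s}\xi)^j&=-\frac{\eps}{\Delta}\left[\partial_k\,\delta h_{jk}+\partial_j\left(\psi^{mn}\delta h_{mn}\right)\right],\label{Bj}
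\end{align}
with $\psi^{mn}=\partial\psi/\partial h_{mn}$. The factor $N$ in (\ref{M}) and the change of variables (\ref{xi}) give mutually inverse ultralocal Jacobians. Thus the Faddeev--Popov determinant is $\Det M$.

To define it, we take space to be a cubic torus of side $L$ and use either of two regularizations.
\begin{itemize}
\item[(L)] Space is a cubic lattice. In (\ref{U}), (\ref{V}) and (\ref{dN})--(\ref{Bj}), each $\partial_j$ is the symmetric difference, and $\Delta=\partial_j\partial_j$. The symbol $\bp^2$ then means the eigenvalue of $-\Delta$, and $\int\d^dx$ means the sum over sites times the cell volume.
\item[(C)] Space is continuous, the metric is smooth, and $\eps(\bp)$ decreases faster than any power at large momenta. The ghosts are projected onto the modes with $|p_j|\le\Lambda$, and $\Lambda\to\infty$ at the end.
\end{itemize}
In both cases $B$ is a finite matrix at each time.

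In flat space, put $\xi^j=\partial_j\chi+\xi^j_{\rm T}$ with $\xi^j_{\rm T}$ transverse. The free operator $B_0$ acts as
\begin{equation}
(B_0\xi)^\perp=\eps^2\chi,\qquad (B_0\xi)^j=-\partial_j(\xi^\perp+2\eps\chi)-\eps\,\xi^j_{\rm T}.
\end{equation}
It follows that $(B_0+\eps)^2=0$. The decaying Green function of $\partial_0+B_0$ is therefore the advanced one, $-\theta(-x^0)\exp(-B_0x^0)$. On the interval $0\le x^0\le T$ we impose the corresponding boundary condition $\xi(T)=0$.

Divide the interval into $n$ steps of length $b_{\rm t}$. Let $B_m$ be the value of $B$ on the $m$th step, and represent $M\xi$ by
\begin{equation}\label{slice}
\frac{1}{b_{\rm t}}\left[e^{(1-\vartheta)b_{\rm t}B_m}\xi_{m+1}-e^{-\vartheta b_{\rm t}B_m}\xi_m\right],\qquad m=0,\dots,n-1,\qquad \xi_n=0 .
\end{equation}
Here $0\le\vartheta\le1$ is arbitrary, and $\vartheta=1/2$ is the symmetric choice. The matrix (\ref{slice}) is block triangular. Normalizing its determinant to 1 at $B=0$, we get exactly
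\begin{equation}\label{dettr}
\ln\Det M=-\vartheta\,b_{\rm t}\sum_{m}\tr B_m\ \longrightarrow\ -\vartheta\int_0^T\tr B\;\d x^0\qquad(b_{\rm t}\to0).
\end{equation}
A plain finite difference in place of (\ref{slice}) gives $\prod_m\det(1-\vartheta b_{\rm t}B_m)$, which has the same limit.

The Feynman rules in continuous time give the same answer. A ghost loop with two or more vertices contains a cyclic product of step functions, which vanishes almost everywhere. The loop with one vertex gives $-\theta(0)\int\tr(B-B_0)\,\d x^0$. So $\vartheta=\theta(0)$, and the value used in \cite{K1} is $1/2$.

It remains to calculate $\tr B$. Only the diagonal blocks $\xi^\perp\to\xi^\perp$ and $\xi^j\to\xi^j$ contribute. In $B_{\rm h}$ these are $-N^k\partial_k$ and $\partial_kN^j-\delta^j_kN^l\partial_l$. The operator $N^k\partial_k$ has zero trace because the sum of $p_k$, or of its lattice analogue, over the retained modes is zero. Multiplication by $\partial_jN^j$ has zero trace because $\int\partial_jN^j\,\d^dx=0$. Hence, at any cutoff,
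\begin{equation}\label{hard}
\tr B_{\rm h}=0 .
\end{equation}

For a Fourier multiplier $a$, write $\langle a\rangle=L^{-d}\sum_{\bp}a(\bp)$; this is its kernel at coinciding points. For functions $f$, $f_1$, $f_2$ of position, regarded as multiplication operators,
\begin{equation}\label{rules}
\tr(f_1\,a\,f_2)=\langle a\rangle\int f_1f_2\,\d^dx,\qquad
\tr(a\,f\,\partial_m)=\langle a\,\partial_m\rangle\int f\,\d^dx .
\end{equation}
In case (L) these are identities for finite matrices, the second following from cyclicity of the trace. In case (C) the operators in $B_{\rm s}$ have smooth kernels on the torus and are of trace class. Their projected traces converge to (\ref{rules}), boundedly in $x^0$. Finally, cubic symmetry gives
\begin{equation}\label{cubic}
\Big\langle\eps\,\frac{\partial_k}{\Delta}\Big\rangle=0,\qquad
\langle\eps\,q_{km}\rangle=\frac{\delta_{km}}{d}\langle\eps\rangle,\qquad
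\Big\langle\frac{\eps^2}{\Delta}\,Q_{jk}\Big\rangle=0 .
\end{equation}

Consider the shift block first. Insert the $\xi^l$ terms of (\ref{dh}) into (\ref{Bj}). Terms with undifferentiated $\xi^l$ have zero trace, by the first relation in (\ref{cubic}). The other terms are
\begin{equation}
-\frac{\eps}{\Delta}\left[\partial_k\left(h_{lk}\partial_j\xi^l+h_{jl}\partial_k\xi^l\right)+2\,\partial_j\left(\psi^{mn}h_{ln}\partial_m\xi^l\right)\right].
\end{equation}
Setting $l=j$ and using (\ref{rules}), (\ref{cubic}), we find
\begin{equation}\label{shift}
\tr{}_{\rm shift}\,B_{\rm s}=-\frac{\langle\eps\rangle}{d}\int\left[(d+1)\,h_{ll}+2\psi^{mn}h_{mn}\right]\d^dx .
\end{equation}

This formula holds for any function $\psi(h_{jk})$, and it explains the choice (\ref{V}). Testing on constant metrics shows that (\ref{shift}) is metric independent if and only if the bracket is constant. If $\psi$ is of second order in $w_{jk}$, so that it does not affect the propagator, this constant must be $d(d+1)$. The condition is then
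\begin{equation}\label{Euler}
h_{mn}\frac{\partial\psi}{\partial h_{mn}}=-\frac{d+1}{2}\,(h_{ll}-d).
\end{equation}
In particular, $\psi=0$ fails. Since $h_{mn}\,\partial\ln h/\partial h_{mn}=d$, the function in (\ref{V}) solves (\ref{Euler}). Any other solution differs from it by a function invariant under $h_{jk}\to c\,h_{jk}$. We obtain
\begin{equation}\label{shift2}
\tr{}_{\rm shift}\,B_{\rm s}=-(d+1)\sum_{\bp}\eps(\bp).
\end{equation}

For the lapse block, insert $\delta h_{jk}=2K_{jk}\xi^\perp$ into (\ref{Bperp}):
\begin{equation}\label{lapse}
\tr{}_{\rm lapse}\,B_{\rm s}=\alpha\Big\langle\frac{\eps^2}{\Delta}Q_{jk}\Big\rangle\int NK_{jk}\,\d^dx-\beta\Big\langle\frac{\eps^2}{\bp^2}\Big\rangle\int N\sqrt h\,K\,\d^dx .
\end{equation}
The first term is zero by (\ref{cubic}). For the second, the definition of $K_{jk}$ gives
\begin{equation}\label{vol}
N\sqrt h\,K=\partial_0\sqrt h-\partial_j\left(\sqrt h\,N^j\right).
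\end{equation}
Its integral is the time derivative of the spatial volume ${\cal V}=\int\sqrt h\,\d^dx$. On a lattice we take (\ref{vol}), with a forward difference in time, as the discretization of the trace $K$. At $\beta=0$ the relation (\ref{vol}) is not needed, and $K_{jk}$ may be discretized in any way.

Collecting (\ref{dettr}), (\ref{hard}), (\ref{shift2}) and (\ref{lapse}), we arrive at the main result:
\begin{equation}\label{main}
\boxed{\ \ln\Det M=\vartheta\,(d+1)\,T\sum_{\bp}\eps(\bp)+\vartheta\,\beta\,\Big\langle\frac{\eps^2}{\bp^2}\Big\rangle\left[{\cal V}(T)-{\cal V}(0)\right].\ }
\end{equation}
It holds for all $N>0$, all $N^j$ and all positive definite $h_{jk}$, and for all $\eps$, $T$, $L$ and $\vartheta$. In case (L) it holds at finite lattice steps in both space and time. In case (C) it holds after $b_{\rm t}\to0$ and $\Lambda\to\infty$.

At $\beta=0$ the determinant is a constant. At $\beta=1/d$, where the propagator is that of the linear soft gauge, it is a constant times a factor that can be absorbed into the initial and final wave functions. In neither case is there a bulk ghost contribution at any order in the metric.

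The derivation used neither $F=0$ nor the form of the action. So (\ref{main}) also applies when the gauge is imposed by a term bilinear in $F$, and in the presence of matter, a cosmological constant or higher curvature terms.

When the gauge is imposed strictly, the local measure is unchanged as well. The operator $\eps$ annihilates constants, so $\int U\d^dx=0$ and $\prod_{\boldsymbol x}N=1$ on every slice. Any power of $N$ in the measure therefore drops out, including the one produced by $\delta(\ln N-U)$. For $\beta=0$, any exponent $s$ and any local weight $\mu$,
\begin{align}\label{Z}
&\int e^{iS}\,\delta(F)\,\Det M\prod_xN^s\mu(h_{jk})\,\d N\,\d N^j\,\d h_{jk}\nonumber\\
&\qquad={\rm const}\int\exp\left(iS[h_{jk},\,N=e^U,\,N^j=V^j]\right)\prod_x\mu(h_{jk})\,\d h_{jk}.
\end{align}
The right-hand side has the integration variables and the measure of the hard synchronous gauge, but its propagator is (\ref{G}).

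We should specify what depends on the regularization. A smooth ultralocal change of ghost basis $\Sigma(x)$ replaces $B$ by $\Sigma^{-1}B\Sigma+\Sigma^{-1}\partial_0\Sigma$. In case (C), $B_{\rm s}$ is of trace class, so $\tr\Sigma^{-1}B_{\rm s}\Sigma=\tr B_{\rm s}$. The ratio $\Det M/\Det(\partial_0+B_{\rm h})$, which is the whole effect of softening, is thus given by (\ref{main}) in every such basis.

The operator $B_{\rm h}$ is not of trace class. Imposing the cutoff in another basis can add to (\ref{hard}) a local functional proportional to $\delta^d(0)$, which does not involve $\eps$, $U$ or $V^j$. This ambiguity of the measure is present before any softening. The canonical basis (\ref{xi}) resolves it so that all gauges with prescribed lapse and shift are ghost free. In another basis, the same normalization requires subtracting that local functional.

\subsection{Example: ghost insertion in one-graviton exchange}\label{example}

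We now return to the linear soft gauge (\ref{lin}) and show that exact decoupling cannot be replaced there by the limit $\eps\to0$.

First we check (\ref{Kdet}) against the method above, in case (C). Let $F_j$ and $F_0$ be the differences between the left and right sides of (\ref{lin}). The combinations $h^{jk}\delta F_k$ and $(2N^k\delta F_k-\delta F_0)/(2N)$ have the form $\partial_0\xi+B\xi$. Their soft parts are, respectively,
\begin{equation}
-h^{jk}\frac{\eps}{\Delta}\partial_l\,\delta h_{kl},\qquad
\frac{1}{2N}\left(\frac{\eps^2}{\Delta}q_{jk}-2N^j\frac{\eps}{\Delta}\partial_k\right)\delta h_{jk}.
\end{equation}
For an odd multiplier $a$, the diagonal of the kernel gives $\tr(f_1af_2\partial_m)=\langle a\partial_m\rangle\int f_1f_2\,\d^dx$. The first operator therefore has the constant trace (\ref{shift2}). The second has the trace
\begin{equation}
-\frac1d\Big\langle\frac{\eps^2}{\bp^2}\Big\rangle\int\frac{K_{jj}}{N}\,\d^dx .
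\end{equation}
Since $K_{jk}/N=\Gamma^0_{jk}$, formula (\ref{dettr}) at $d=3$, $\vartheta=1/2$ reproduces the $c_2$ term of (\ref{Kdet}), with its sign and coefficient. That term is thus independent of the ghost basis, while the $c_0$ term belongs to the hard part. We keep both, and from now on take $d=3$, infinite volume and constant $\eps$.

The part of $\Gamma^0_{\mu\nu}$ bilinear in $w$ is $-w_{00}\Gamma_{0,\mu\nu}+w_{0l}\Gamma_{l,\mu\nu}$. Using (\ref{lincond}) with $\gamma=0$ and dropping total derivatives, we get
\begin{align}
\Gamma^0_{00}&\to\frac{\eps^3}{2}\,\wL\Delta^{-1}\wL,\\
\Gamma^0_{jj}&\to-\frac\eps2\,\wL(\wL-\wT)+\eps\,v_j\Delta v_j+\frac{\eps^2}{2}(\partial_0\wT)\Delta^{-1}\wL-\eps^3\wL\Delta^{-1}\wL .
\end{align}
The bilinear part of (\ref{Kdet}) is then
\begin{align}\label{W}
W={}&-\frac{\eps^3}{4}\int\wL\left(c_0\Delta^{-1}+c_2\right)\wL\,\d^4x\nonumber\\
&+\frac{c_2\eps^3}{4}\int\left[\wL\wT+2v_j\Delta v_j+\eps(\partial_0\wT)\Delta^{-1}\wL-2\eps^2\wL\Delta^{-1}\wL\right]\d^4x .
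\end{align}
This vertex is $O(\eps^3)$, in agreement with \cite{K1}.

Insert it between two propagators attached to a conserved source $\Theta_{\lambda\mu}$, coupled by $\frac12\int\Theta^{\lambda\mu}w_{\lambda\mu}\,\d^4x$. The value of this diagram is $W$ evaluated on the linear field of the source. We vary (\ref{S2}) plus the coupling and use $\partial_j\Theta_{j\lambda}=\partial_0\Theta_{0\lambda}$. The result is
\begin{gather}
\wT=-\frac2\Delta\Theta_{00},\qquad
v_j=\frac{2P_{jk}\Theta_{0k}}{\Delta(\partial_0-\eps)},\qquad
\wL=-\frac{\sigma}{(\partial_0-\eps)^2},\label{fields}\\
\sigma=\Theta_{00}+\Theta_{jj}-2\,\partial_0^2\Delta^{-1}\Theta_{00}.\nonumber
\end{gather}

Let $\Theta_{\lambda\mu}$ be a Schwartz function whose spatial momenta lie in a compact set not containing $\bp=0$. In momentum space, $\wT$, $\eps v_j$ and $\eps^2\wL$ are bounded by fixed rapidly decreasing functions. So the second line of (\ref{W}) is $O(\eps)$. In the first line, $|\wL|^2=|\sigma|^2(p_0^2+\eps^2)^{-2}$, and
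\begin{equation}
\frac{\eps^3}{(p_0^2+\eps^2)^2}\ \longrightarrow\ \frac\pi2\,\delta(p_0).
\end{equation}
Therefore
\begin{equation}\label{limit}
\lim_{\eps\to0}W=\frac1{16}\int\frac{\d^3\bp}{(2\pi)^3}\left(\frac{c_0}{\bp^2}-c_2\right)|\sigma(0,\bp)|^2 .
\end{equation}
The conserved source $\Theta_{\lambda\mu}=(\partial_\lambda\partial_\mu-\eta_{\lambda\mu}\partial^2)f$ has $\sigma(0,\bp)=\bp^2f(0,\bp)$. If $f(0,\bp)$ is nonzero and supported in $\bp^2<c_0/c_2$, the limit (\ref{limit}) is positive. If the $c_0$ term is subtracted as part of the measure, the limit is negative. In both cases it is nonzero.

For a static source, with $\Theta_{00}=\rho(\boldsymbol x)$ smooth and compactly supported and the other components zero, (\ref{fields}) gives $\wL=-\rho/\eps^2$ and $v_j=0$. The second line of (\ref{W}) cancels exactly, and per unit time
\begin{equation}\label{static}
\frac WT=\frac{1}{4\eps}\int\frac{\d^3\bp}{(2\pi)^3}\left(\frac{c_0}{\bp^2}-c_2\right)|\rho(\bp)|^2 .
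\end{equation}
The $c_2$ term is a contact term. For two separated spherical masses, the $c_0$ term gives the cross contribution $c_0m_1m_2/(8\pi\eps r)$. This is $-ic_0/\eps$ times the Newtonian contribution $i\,m_1m_2/(8\pi r)$ to $iS/T$.

These results do not contradict the estimate of \cite{K1} at a fixed bounded metric. The field $\wL$ produced by a fixed source grows as $\eps\to0$, so the perturbative expansion does not respect the assumed bound. The diagram has no graviton pole, so arguments confined to the absorptive part are also unaffected. What fails is the omission of the ghost factor from the perturbative functional integral. In the gauges (\ref{U}), (\ref{V}), this diagram and all others containing a ghost loop vanish at each $\eps$, by (\ref{main}).

\section{Conclusion}

The synchronous gauge can be softened without introducing ghosts. Two features of the conditions (\ref{U}), (\ref{V}) make this possible. The term $h_{ll}-\ln h$ makes the shift part of the ghost trace constant. The traceless kernel $Q_{jk}$ removes the lapse part, up to the time derivative of the spatial volume when $\beta\ne0$. The asymptotic estimate $O(\eps^2)$ is thereby replaced by the identity (\ref{main}), and the correlated limit in $\eps$ and $T$ is no longer needed.

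The resulting diagram technique involves only the spatial metric, with the propagator (\ref{G}) and the vertices of $S[h_{jk},e^U,V^j]$. The cost is a set of additional explicit vertices from the nonlinear terms in the lapse and shift. Since $\eps$ can be kept finite, for instance $\eps=|\bp|$, the poles $p_0=\pm i\eps$ need never be brought together.

As in the earlier work, we start from the Faddeev--Popov representation, and we do not claim that the cutoff preserves diffeomorphism invariance. Nor do we claim that individual graviton diagrams converge as $\eps\to0$. That is the purpose of the principal value prescription \cite{K2,K3}, to which the calculation of Section \ref{example} does not apply.

\begin{thebibliography}{99}

\bibitem{hooft} G. 't Hooft and M. Veltman, Ann. Inst. H. Poincar\'e A {\bf 20} (1974) 69.

\bibitem{don} J. F. Donoghue, Phys. Rev. D {\bf 50} (1994) 3874.

\bibitem{Land} P. V. Landshoff, Phys. Lett. B {\bf 169} (1986) 69.

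\bibitem{Ste} F. Steiner, Phys. Lett. B {\bf 173} (1986) 321.

\bibitem{K1} V. M. Khatsymovsky, Soft synchronous gauge in the perturbative gravity, arXiv:2312.17119.

\bibitem{K2} V. M. Khatsymovsky, Soft synchronous gauge: principal value prescription, arXiv:2407.00713.

\bibitem{K3} V. M. Khatsymovsky, Towards the consistent perturbative expansion in discrete gravity, arXiv:2601.02181.

\bibitem{K4} V. M. Khatsymovsky, Discrete gravitational diagram technique and corrections to the Newtonian potential, arXiv:2601.03228.

\bibitem{CT} H. Cheng and E.-C. Tsai, Phys. Rev. Lett. {\bf 57} (1986) 511.

\bibitem{AHLW} M. Achhammer, U. Heinz, S. Leupold and U. A. Wiedemann, Gauge invariance of resummation schemes: the QCD partition function, arXiv:hep-th/9612033.

\bibitem{CH} H. S. Chan and M. B. Halpern, Phys. Rev. D {\bf 33} (1986) 540.

\bibitem{ZJ} J. Zinn-Justin, Nucl. Phys. B {\bf 275} (1986) 135.

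\bibitem{BK} P. G. Bergmann and A. Komar, Int. J. Theor. Phys. {\bf 5} (1972) 15.

\bibitem{PSS} J. M. Pons, D. C. Salisbury and L. C. Shepley, Phys. Rev. D {\bf 55} (1997) 658, arXiv:gr-qc/9612037.

\bibitem{Bau} L. Baulieu, Unimodular gauge and ADM gravity path integral, arXiv:2012.01116.

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, in {\it Gravitation: An Introduction to Current Research}, ed. L. Witten (Wiley, New York, 1962), p. 227.

\end{thebibliography}

\end{document}
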